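# Affine completeness of finite algebras is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no algorithm decides whether a finite algebra is affine complete. We also prove that no algorithm decides whether given operations generate all polymorphisms of given relations, or whether a finitely related clone is finitely generated. Each of these problems is located exactly in the arithmetical hierarchy. The same construction sharpens Moore's theorem: finite relatedness of finite algebras is $\Sigma^0_2$-complete, even for idempotent algebras.

## 1. Introduction

A *finite algebra* has a finite universe and finitely many basic operations, given by tables. It is *affine complete* if every congruence preserving operation on it is a polynomial. We write:

- $\mathrm{CP}(\mathbf B)$ for the clone of congruence preserving operations of $\mathbf B$;
- $\mathrm{Clo}(F)$ for the clone generated by a set $F$ of operations;
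- $\mathrm{Pol}(\mathcal R)$ for the clone of operations preserving a set $\mathcal R$ of relations.

A clone is *finitely related* if it equals $\mathrm{Pol}(\mathcal R)$ for some finite $\mathcal R$.

### Previous results

Grätzer [8, Problem 6] asked for a characterization of affine complete algebras. Kaarli and Pixley [9] showed that one can decide whether a finite algebra generates an affine complete *variety*. Aichinger and Mudrinski [3] showed that affine completeness is decidable for finite supernilpotent Mal'cev algebras. In 2026, Aichinger, Kapl and Rossi [1] noted that decidability is not known even for finite groups.

Aichinger, Lazić and Mudrinski [2, Question 1.1] asked when $\mathrm{CP}(\mathbf B)$ is finitely generated. They answered this for finite nilpotent groups and some other classes of Mal'cev algebras.

The closest undecidability result is due to Moore [11]. From a Minsky machine he constructs a finite algebra that is finitely related exactly when the machine halts, so finite relatedness is $\Sigma^0_1$-hard. McKenzie [10, Question 4] asked whether it is decidable for idempotent algebras.

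### New results

**Theorem A.** For a finite algebra $\mathbf B$:

1. the problem "is $\mathbf B$ affine complete?" is $\Pi^0_1$-complete;
2. the problem "is $\mathrm{CP}(\mathbf B)$ finitely generated?" is $\Sigma^0_2$-complete.

**Theorem B.** For finite sets $F$ of operations and $\mathcal R$ of relations on a finite set:

1. the problem "is $\mathrm{Clo}(F)=\mathrm{Pol}(\mathcal R)$?" is $\Pi^0_1$-complete;
2. the problem "is $\mathrm{Pol}(\mathcal R)$ finitely generated?" is $\Sigma^0_2$-complete;
3. the problem "is $\mathrm{Clo}(F)$ finitely related?" is $\Sigma^0_2$-complete.

All three statements of Theorem B remain true for idempotent clones.

In particular, Grätzer's problem has no algorithmic solution for finite algebras. To my knowledge, none of the problems A1, A2, B1, B2 was known to be undecidable. Statement B3 strengthens Moore's theorem, and its idempotent version answers McKenzie's question negatively.

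### Method

Cégielski, Grigorieff and Guessarian [6] proved that free monoids on at least three letters are affine complete; see [4] for two letters. They test a function only against simple substitutions, chiefly those that erase or identify letters. Comparing two letters gives an additive equation, which yields the multiplicity of each variable. Comparing three letters then forces a single polynomial.

We use this idea twice. In Section 3, it shows that certain sums in a finite commutative monoid are recognized by boundedly many evaluations. Section 4 builds on this to encode first-order spectra into clones. In Section 5, the letters become the points of a projective plane, and the same idea turns arbitrary relations into congruences. That section also uses Płonka sums [12] and the interpolation argument of Baker and Pixley [5].

## 2. Preliminaries

Operations have positive arity, and $[n]=\{1,\dots,n\}$.

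Let $\mathcal G$ be a set of functions with a common finite domain. A function $f$ is *$d$-interpolated* by $\mathcal G$ if, on every set of at most $d$ points, it agrees with some member of $\mathcal G$. In that case, any statement about the values at $d$ specified points that holds for all members of $\mathcal G$ also holds for $f$.

We call $\mathcal G$ *$d$-local* if it contains every function that it $d$-interpolates. A clone is $d$-local if its $n$-ary part is $d$-local for every $n$. The next lemma is a standard form of the Galois correspondence between operations and relations [7].

**Lemma 1.** A clone $K$ on a finite set $A$ is finitely related if and only if it is $d$-local for some $d$. Given such a $d$ and the $|A|^d$-ary part of $K$, one can compute a finite $\mathcal R$ with $K=\mathrm{Pol}(\mathcal R)$.

*Proof.* A clone defined by relations of arity at most $d$ is clearly $d$-local.

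Conversely, let $K$ be $d$-local and let $\mathcal R$ be the set of $K$-invariant subsets of $A^d$. Invariance can be tested on the $|A|^d$-ary members of $K$. Let $f\in\mathrm{Pol}(\mathcal R)$ be $n$-ary and let $y_1,\dots,y_d\in A^n$. The relation
$$\{(\kappa(y_1),\dots,\kappa(y_d)):\kappa\in K\text{ is $n$-ary}\}$$
lies in $\mathcal R$ and contains the tuples given by the $n$ projections. So it contains $(f(y_1),\dots,f(y_d))$. Hence $f$ is $d$-interpolated by $K$, and $f\in K$. ∎

**Lemma 2.** If $|Z|\ge2$, the $n$ coordinate maps $Z^n\times Y\to Z$ form a 3-local set.

*Proof.* Let $f$ be 3-interpolated by them. It does not depend on its $Y$-argument. Name two elements of $Z$ as $0$ and $1$, and let $\mu(J)\in\{0,1\}$ be the value of $f$ at the indicator tuple of $J\subseteq[n]$. Then $\mu$ is additive over disjoint unions, as an integer-valued function, and $\mu([n])=1$. So $\mu(\{i\})=1$ for some $i$. Interpolating at the indicator of $\{i\}$ and at an arbitrary point shows that $f$ is the $i$-th coordinate map. ∎

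For a relational first-order sentence $\varphi$, let $\mathrm{Spec}(\varphi)$ be the set of sizes of its finite nonempty models. A *gap* of $\varphi$ is a positive integer outside $\mathrm{Spec}(\varphi)$.

Let $W_e$ be the $e$-th computably enumerable set. Recall that $\{e:W_e=\emptyset\}$ is $\Pi^0_1$-complete and $\{e:W_e\text{ is finite}\}$ is $\Sigma^0_2$-complete [13].

**Lemma 3.** From $e$ one can compute a sentence $\varphi=\forall v_1\dots\forall v_r\,\psi$ with the following properties.

1. $r\geq4$, and all relation symbols have arity between $1$ and $r$.
2. $\psi$ is a Boolean combination of formulas of the forms
$$v_i=v_j,\qquad R(v_{i_1},\dots,v_{i_s}),\qquad \exists v\,R(v_1,\dots,v_{i-1},v,v_{i+1},\dots,v_r).$$
3. $\mathrm{Spec}(\varphi)$ is infinite and contains $1$, and $\varphi$ has exactly $|W_e|$ gaps.

*Proof.* Take a deterministic Turing machine that runs forever from a blank one-way tape and enumerates $W_e$ without repetition. Let it enter a distinguished state once for each element, never initially and never at two consecutive steps.

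Trakhtenbrot's tableau encoding [14] gives a sentence $\varphi_0$ saying the following of a $k$-element structure. It is linearly ordered; certain binary relations describe the first $k$ configurations on the first $k$ cells; and the $k$-th configuration is not in the distinguished state. This sentence satisfies (3).

Write $\varphi_0$ using $\neg,\wedge,\exists$ and variables among $v_1,\dots,v_r$, with $r$ large enough for (1). For each subformula $\chi$ add an $r$-ary symbol $R_\chi$. Let $\psi$ be the conjunction of $R_{\varphi_0}(\bar v)$ and the equivalences defining each $R_\chi(\bar v)$: by $\chi$ itself if $\chi$ is atomic, and from the symbols of its immediate subformulas otherwise. Then (2) holds and the spectrum is unchanged. ∎

Fix such a sentence $\varphi$ in Sections 3 and 4.

## 3. Linear forms

Let $\Lambda=\{0,1,2\}$ be the semiring of natural numbers with sums and products truncated at $2$. Add a new unary symbol $U$ to the signature of $\varphi$.

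An *atom* over a set $I$ is an expression $R(i_1,\dots,i_s)$ with $R$ in the enlarged signature and $i_1,\dots,i_s\in I$. A *sum* over $I$ is a formal $\Lambda$-linear combination $t$ of atoms. We write $t[\omega]$ for the coefficient of $\omega$. An element of $I$ *occurs* in $t$ if it appears in an atom with nonzero coefficient. For a map $p:I\to I'$, the sum $p_*t$ is obtained by replacing each $i$ by $p(i)$ and collecting terms.

Let $X=\{0,1\}^r$. Its elements are *colours*, and a tuple $p\in X^n$ is a *colouring* of $[n]$. Let $N$ be the finite monoid of $\Lambda$-linear combinations of the atoms over $X$ and one further symbol $\gamma$. A *linear form* is a function $X^n\times N^n\to N$ of the shape
$$\lambda(p,z)=p_*t+m_1z_1+\dots+m_nz_n,\tag{1}$$
where $t$ is a sum over $[n]$ and $m_i\in\Lambda$.

The next lemma is our analogue of the length lemma of [6].

**Lemma 4.** For every $n$, the set of linear forms is $(|N|+2)$-local.

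*Proof.* Let $f$ be $(|N|+2)$-interpolated by linear forms.

Take an $s$-ary symbol $R$ and sets $I_1,\dots,I_s\subseteq[n]$. Let $p^I$ give $j$ the colour whose $i$-th bit is $1$ exactly when $i\le s$ and $j\in I_i$. Put
$$\mu_R(I_1,\dots,I_s)=\sum f(p^I,0)[R(x_1,\dots,x_s)],$$
summing over all tuples of colours in which the $i$-th bit of $x_i$ is $1$ for each $i$.

For the form (1), this expression is the total coefficient in $t$ of the $R$-atoms in $I_1\times\dots\times I_s$. So interpolation at three points shows that $\mu_R$ vanishes when an argument is empty and is additive over disjoint unions in each argument. Interpolation at two points gives
$$f(p,0)[R(x_1,\dots,x_s)]=\mu_R(p^{-1}(x_1),\dots,p^{-1}(x_s)).$$
Also $f(p,0)[\gamma]=0$. Hence $f(p,0)=p_*t$, where $t[R(i_1,\dots,i_s)]=\mu_R(\{i_1\},\dots,\{i_s\})$.

Now fix a colouring $p^0$. Let $z^J$ equal $\gamma$ on $J$ and $0$ elsewhere, and put $\nu(J)=f(p^0,z^J)[\gamma]$. For the form (1), this is $\sum_{i\in J}m_i$. So $\nu(\emptyset)=0$ and $\nu$ is additive. Interpolation at $|N|+2$ points gives
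$$f(p,z)=f(p,0)+\sum_{a\in N}\nu(\{i:z_i=a\})\,a=p_*t+\sum_i\nu(\{i\})\,z_i.\qquad∎$$

### Erasure and acceptance

Let $u$ be the map, on sums and on $N$, that erases everything except the $U$-atoms. It commutes with every $p_*$.

A sum, or an element of $N$, is *plain* if it does not involve $\gamma$ and every $i$ occurring in it has a nonzero coefficient at $U(i)$. A sum $t$ over $[n]$ is plain if and only if $p_*t$ is plain for every colouring $p$. For the "if" direction, give an offending index a colour of its own.

For $a\in N$, let $H(a)$ be the structure on $X$ whose true atoms are those with nonzero coefficient in $a$. Call $a$ *accepted* if
$$H(a)\models\psi(x_1,\dots,x_r)\quad\text{whenever}\quad a[U(x_1)]=\dots=a[U(x_r)]=1.$$
Write $\mathrm{acc}(a)=1$ in this case and $\mathrm{acc}(a)=0$ otherwise.

A *weight* is a sum $w=\sum_{j\in[n]}w_jU(j)$. It is *bad* if all $w_j$ lie in $\{0,1\}$ and the number of ones is a gap of $\varphi$.

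**Lemma 5.** A weight $w$ is not bad if and only if there is a plain sum $t$ such that $u(t)=w$ and $p_*t$ is accepted for every colouring $p$.

*Proof.* We use the following observation.

> (∗) Let $\pi$ map the universe of a structure $\mathfrak M$ into $X$, and equip $X$ with the images of the relations of $\mathfrak M$. If each of $e_1,\dots,e_r$ is alone in its fibre, then $\psi(\bar e)$ holds in $\mathfrak M$ if and only if $\psi(\pi\bar e)$ holds in $X$.

This is immediate for each of the three kinds of formula in Lemma 3(2), so it holds for $\psi$.

Put $S=\{j:w_j\ne0\}$ and $L=\{j:w_j=1\}$.

Suppose $w$ is not bad. If $L=\emptyset$, take $t=w$; acceptance is vacuous. Otherwise there are a finite model $\mathfrak M$ of $\varphi$ and a map $\iota:\mathfrak M\to S$ under which each $j\in L$ has exactly one preimage. If $S=L$, this holds because $|L|$ is not a gap. If $S\neq L$, take any model of size at least $|L|$ and send the surplus elements into $S\setminus L$.

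Let $t$ be $w$ plus the $\iota$-images of the true atoms of $\mathfrak M$. Then $t$ is plain and $u(t)=w$. If $(p_*t)[U(x)]=1$, then exactly one index in $S$ has colour $x$, and this index lies in $L$. So $x$ has exactly one preimage under $p\iota$. By (∗), $p_*t$ is accepted.

Conversely, suppose $t$ exists and $S=L\ne\emptyset$. Since $t$ is plain, its atoms define a structure on $L$. Given $e_1,\dots,e_r\in L$, give each element of $\{e_1,\dots,e_r\}$ a colour of its own, and give all other indices one further colour. Acceptance and (∗) yield $\psi(\bar e)$. So the structure is a model of $\varphi$, and $w$ is not bad. ∎

## 4. Two clones

Put $T=N\times\{0,1\}$. Define $h:N\to N$ and $g:N\times\{0,1\}\to T$ by
$$h(a)=\begin{cases}u(a)&\text{if $a$ is plain},\\ a&\text{otherwise},\end{cases}\qquad g(a,b)=(h(a),\;b\cdot\mathrm{acc}(a)).$$
The elements $a$ and $h(a)$ have the same $U$-coefficients, the same $\gamma$-coefficient and the same occurring colours. In particular, $h(a)$ is plain exactly when $a$ is.

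Let
$$A=X\times N\times\{0,1\}\times T.$$
We write a point of $A^n$ as $y=(p,z,b,\tau)$, each entry being an $n$-tuple. An operation $A^n\to A$ has four components. Let $K$ be the set of operations such that:

- the $X$-component is some $p_i$;
- the $N$-component is a linear form $\lambda(p,z)$;
- the $\{0,1\}$-component is arbitrary;
- the $T$-component has one of the following types, where $D:A^n\to\{0,1\}$ is arbitrary:
  - **(T1)** $\tau_i$;
  - **(T2)** $g(\lambda(p,z),D(y))$, with $\lambda$ any linear form;
  - **(T3)** $(p_*w,D(y))$, with $w$ a weight.

Let $C\subseteq K$ consist of the operations whose $T$-component has type (T1) or (T2).

Both $C$ and $K$ are clones. Indeed, substituting colour variables for the $p_i$ and linear forms for the $z_i$ turns a linear form into a linear form. Hence (T2) and (T3) keep their type under composition, while (T1) selects the $T$-component of an inner operation. The $n$-ary parts of $C$ and $K$ can be listed effectively from $\varphi$.

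Informally, $C$ can output a sum of $k$ distinct variables, with the flag constantly $1$, only by building a $k$-element model and then erasing it. The clone $K$ gets such sums for free. A linear form that is not everywhere plain can still be recovered after applying $h$, and this will make $K$ finitely related.

**Lemma 6.** A function $(p_*w,D)$ of type (T3) also has type (T1) or (T2) if and only if there is a plain $t$ with $u(t)=w$ such that $p_*t$ is accepted at every point where $D=1$.

*Proof.* Given such a $t$, the function equals $g(p_*t,D)$.

Conversely, the function does not have type (T1), since its first entry is independent of $\tau$. Suppose it equals $g(\lambda,D')$ with $\lambda$ as in (1). Then all values of $\lambda$ are plain. Taking every $z_i=\gamma$ shows that all $m_i=0$. It follows that $t$ is plain and $u(t)=w$. Finally, $D=D'\cdot\mathrm{acc}(p_*t)$. ∎

**Lemma 7.** The clone $C$ is generated by its members of arity at most $r$.

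*Proof.* Every component of a member of $C$ is built from coordinates of the arguments using these maps:

- the atom maps $(x_1,\dots,x_s)\mapsto R(x_1,\dots,x_s)$;
- zero and addition in $N$;
- indicator functions of elements of $X$, $N$ and $T$;
- Boolean conjunction and negation;
- the map $g$.

For each of them, take the operation on $A$ that applies the map to the appropriate coordinates of separate arguments, stores the result in the appropriate coordinate, and copies the other three coordinates from its first argument. This operation lies in $C$ and has arity at most $r$. By induction, every permitted component is a component of a composition of these operations.

The 4-ary operation that takes its $i$-th coordinate from its $i$-th argument also lies in $C$. It assembles any four components. ∎

Fix distinct colours $x^0,x^1$. For $J\subseteq[n]$, let $q^J$ be the colouring that is $x^1$ on $J$ and $x^0$ elsewhere.

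Also fix two points $y^0,y^1\in A^n$ that differ only in $\tau$. Both have all $z_i=\gamma$. At $y^0$ all $\tau_i=(0,0)$, and at $y^1$ all $\tau_i=(\gamma,0)$. The first entry of a function of type (T1) distinguishes these points. The first entry of a function of type (T2) or (T3) does not.

**Proposition 8.** The clone $K$ is $d$-local for $d=(|N|+2)^2$.

*Proof.* By Lemmas 2 and 4, only the $T$-component needs attention. Let $f=(f_1,f_2):A^n\to T$ be $d$-interpolated by functions of types (T1)–(T3). To *pin* a point is to require from then on that all interpolants also agree with $f$ there.

Pin $y^0$ and $y^1$. If $f_1$ distinguishes them, then all interpolants have type (T1), and so does $f$ by Lemma 2. Assume it does not. Then all interpolants have type (T2) or (T3).

*Recovery principle.* Suppose that, after pinning at most one more point, all interpolants have the form $g(\lambda,D)$. Suppose also that, for each $y$, a rule independent of the interpolant computes $\lambda(y)$ from the values of $h\circ\lambda$ at no more than $|N|$ specified points. Then $f$ has type (T2).

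To see this, apply the rule to $f_1$, obtaining a function $\xi:A^n\to N$. Since $|N|(|N|+2)+3\le d$, the function $\xi$ is $(|N|+2)$-interpolated by linear forms. So it is independent of $b$ and $\tau$, and it is a linear form by Lemma 4. Interpolating at $y$ and at the points used for $\xi(y)$ gives $f_1(y)=h(\xi(y))$ and $f_2(y)\le\mathrm{acc}(\xi(y))$. Hence $f=g(\xi,f_2)$.

*Case 1: $f_1(y^0)[\gamma]\neq0$.* Every interpolant is $g(\lambda,D)$ with some $m_i\ne0$. Obtain $y^+$ from $y$ by adding $\gamma$ to every $z_i$. Then $\lambda(y^+)$ is not plain, so it equals $h(\lambda(y^+))$. Its coefficients at all atoms are those of $\lambda(y)$. The $\gamma$-coefficient of $\lambda(y)$ is that of $h(\lambda(y))$. The recovery principle applies.

In the remaining cases $f_1(y^0)[\gamma]=0$. The first entry of every interpolant is then $h(p_*t)$ for some sum $t$, with $t=w$ for type (T3). In particular, $f_1$ depends only on $p$.

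*Case 2: all values of $f_1$ are plain.* Wherever an interpolant agrees with $f$, its first entry equals $p_*u(t)$. By Lemma 4, $f_1$ is a linear form. It is independent of $z$ and satisfies $f_1=u\circ f_1$. So $f_1=p_*w$ for a weight $w$, and $f$ has type (T3).

*Case 3: some colour $x$ occurs in some $f_1(p)$ with $U$-coefficient $0$.* Call $J\subseteq[n]$ *exposed* if $x^1$ occurs in $f_1(q^J)$ with $U$-coefficient $0$. For an interpolant, the corresponding condition says that some member of $J$ occurs in $t$ and that $t[U(j)]=0$ for all $j\in J$.

Interpolation at two points shows that $p^{-1}(x)$ is exposed. Interpolation at three points shows that if $J_1\cup J_2$ is exposed, then so is $J_1$ or $J_2$. Hence some singleton $\{j\}$ is exposed. Pin a point with colouring $q^{\{j\}}$. Every interpolant is now $g(p_*t,D)$, where $j$ occurs in $t$ and $t[U(j)]=0$.

We give a rule for the coefficient of an atom $\omega$ in $p_*t$, for an arbitrary colouring $p$. Let $Y$ be the set of colours in $\omega$. Since $2^r\ge r+2$, there are distinct colours $x',x''\notin Y$. Define
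$$p'_i=\begin{cases}x'&\text{if } i=j,\\ p_i&\text{if } i\ne j\text{ and }p_i\in Y,\\ x''&\text{otherwise.}\end{cases}$$
Then $p'_*t$ is not plain, so $h(p'_*t)=p'_*t$. Let $\pi:X\to X$ send $x'$ to $p_j$ and fix all other colours. The colourings $\pi p'$ and $p$ have the same fibres over $Y$. Therefore
$$(p_*t)[\omega]=\big(\pi_*h(p'_*t)\big)[\omega].$$
There are at most $|N|$ atoms over $X$, so the recovery principle applies. ∎

**Proposition 9.**

1. $C=K$ if and only if $\varphi$ has no gaps.
2. $K$ is finitely generated if and only if $\varphi$ has finitely many gaps.
3. $C$ is finitely related if and only if $\varphi$ has finitely many gaps.

*Proof.* Let $Q_k\in K$ be the $k$-ary operation whose $T$-component is
$$(U(p_1)+\dots+U(p_k),\;1)$$
and whose other components are copied from its first argument. By Lemmas 5 and 6, $Q_k\in C$ exactly when $k$ is not a gap. By the same lemmas, every function of type (T3) whose weight is not bad also has type (T2). This proves (1).

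(2) Suppose there are finitely many gaps. In the proof of Lemma 7, add for each gap $k$ the map
$$(x_1,\dots,x_k,b)\mapsto(U(x_1)+\dots+U(x_k),\,b).$$
That proof then gives a finite generating set for $K$.

Conversely, let $K_m$ be defined like $K$, but allow in (T3) only weights with at most $m$ nonzero coefficients. Each $K_m$ is a clone, and $K$ is the union of this chain. If $K$ is finitely generated, then $K=K_m$ for some $m$. A weight is determined by the function $p\mapsto p_*w$, so $Q_k\in C$ for all $k>m$. Thus no gap exceeds $m$.

(3) Suppose $C$ is $d'$-local, and let $k>|X|^{d'}$. Given $d'$ points of $A^k$, some indices $i\ne j$ have the same colour at each of them. Replacing $U(i)+U(j)$ by $2U(i)$ in the weight of $Q_k$ leaves the values at these points unchanged. The new weight is not bad. So $Q_k$ is $d'$-interpolated by $C$, and $k$ is not a gap.

Conversely, suppose no gap exceeds $m$. Let $M$ be the number of sums over $[m]$, and put $d'=\max(d,M+m+3)$. Suppose that some operation outside $C$ is $d'$-interpolated by $C$. By Proposition 8 it lies in $K$. Its $T$-component must be $(p_*w,D)$ with $w$ bad, say $w=\sum_{j\in L}U(j)$ with $|L|\le m$.

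There are at most $M$ plain sums $t$ with $u(t)=w$. By Lemma 6, each has a point $y_t$ at which $D=1$ and $p_*t$ is not accepted. Interpolate at all these points, at $y^0$ and $y^1$, and at points with the colourings $q^{[n]\setminus L}$ and $q^{\{j\}}$ for $j\in L$.

The points $y^0,y^1$ force the $T$-component of the interpolant to be $g(p_*t,D')$ for some sum $t$. The colouring $q^{[n]\setminus L}$ shows that only indices in $L$ occur in $t$. The colourings $q^{\{j\}}$ give $t[U(j)]=1$ for all $j\in L$. So $t$ is plain and $u(t)=w$, which contradicts agreement at $y_t$. Hence $C$ is $d'$-local. ∎

## 5. From relations to congruences

The following reduction does not depend on Sections 3 and 4.

**Theorem 10.** Let $A$ be a finite set, let $\emptyset\neq\rho\subseteq A^s$ with $s\ge2$, and put $K=\mathrm{Pol}(\rho)$. Let $F\subseteq K$ be a finite set containing all unary members of $K$. One can compute a finite algebra $\mathbf B$ such that:

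1. $\mathbf B$ is affine complete if and only if $\mathrm{Clo}(F)=K$;
2. $\mathrm{CP}(\mathbf B)$ is finitely generated if and only if $K$ is.

### The universe

Take the projective plane over a prime field with at least $s+2$ elements. Choose distinct *special points* $o,o',c_1,\dots,c_s$ among the points $(1:x:x^2)$. No three of them are collinear.

Attach a set $A_\alpha$ to each point $\alpha$. Let $A_o=A_{o'}=\rho$, let $A_{c_i}=A$, and let all other $A_\alpha$ be singletons. The *links* are the following maps:

- the identity $A_o\to A_{o'}$;
- the identities $A_{c_i}\to A_{c_{i+1}}$ for $i<s$;
- the $i$-th coordinate projection $A_o\to A_{c_i}$ for $i\le s$.

Each line carries at most one link. Each special point is joined to another by an identity link. The clone $K$ acts on every $A_\alpha$, coordinatewise on $\rho$, and this action commutes with the links.

A *flat* is the empty set, a single point or a line. Flats are closed under intersection. Let $B$ be the set of partial functions $b$ on the plane such that $\operatorname{dom}b$ is a flat, $b(\alpha)\in A_\alpha$ on this flat, and
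$$b(\beta)=\pi(b(\alpha))\quad\text{for every link }\pi:A_\alpha\to A_\beta\text{ with }\alpha,\beta\in\operatorname{dom}b.$$
Every flat occurs as a domain. We put $b(\alpha)=\bot$ outside the domain.

Let $\Theta$ consist of the kernels of the following maps on $B$:

- $b\mapsto b(\alpha)$, for each point $\alpha$;
- $b\mapsto[\sigma\subseteq\operatorname{dom}b]\in\{0,1\}$, for each nonempty flat $\sigma$.

These play the role of the erasing morphisms of [6]. Put $E=\mathrm{Pol}(\Theta)$.

### The operations in $E$

For $f\in E$, let $\Gamma(f)$ be the union of the domains of its values. Call $f$ *small* if $\Gamma(f)$ is contained in a line.

**Lemma 11.** Let $f\in E$ be $n$-ary with $|\Gamma(f)|\ge2$. Then $\Gamma(f)$ is a line or the whole plane, and there is $S\subseteq[n]$ such that
$$\operatorname{dom}f(b_1,\dots,b_n)=\Gamma(f)\cap\bigcap_{j\in S}\operatorname{dom}b_j.\tag{2}$$
If $\Gamma(f)$ is the whole plane, then $S\ne\emptyset$.

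*Proof.* For each nonempty flat $\sigma$, a Boolean function $\phi_\sigma$ computes $[\sigma\subseteq\operatorname{dom}f(\bar b)]$ from the bits $[\sigma\subseteq\operatorname{dom}b_j]$.

Let $\alpha\ne\beta$ lie in $\Gamma(f)$, and let $\ell$ be the line through them. A flat contains both points exactly when it equals $\ell$. Arguments with domains $\emptyset,\{\alpha\},\{\beta\},\ell$ therefore give
$$\phi_\alpha(x)\,\phi_\beta(y)=\phi_\ell(x\wedge y)\qquad(x,y\in\{0,1\}^n).$$
Choose $x,y$ making the left side $1$. Applying the equation to $(\mathbf 1,x\wedge y)$ and $(x\wedge y,\mathbf 1)$ gives $\phi_\alpha(\mathbf 1)=\phi_\beta(\mathbf 1)=1$. Hence $\phi_\alpha=\phi_\ell=\phi_\beta$. This function preserves $\wedge$ and sends $\mathbf 1$ to $1$, so it is the conjunction of a set $S$ of variables. This proves (2).

Since $\phi_\ell(\mathbf 1)=1$, we have $\ell\subseteq\Gamma(f)$. So $\Gamma(f)$ contains the line through any two of its points, and it is a line or the plane. In the second case $S\neq\emptyset$, because the plane is not a flat. ∎

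Let $\emptyset\ne S\subseteq[n]$, and let $\kappa\in K$ have its variables indexed by $S$. Its *lift* $\kappa^S:B^n\to B$ is defined by
$$\operatorname{dom}\kappa^S(\bar b)=\bigcap_{j\in S}\operatorname{dom}b_j,\qquad \kappa^S(\bar b)(\alpha)=\kappa\big((b_j(\alpha))_{j\in S}\big).$$
A lift lies in $E$, is not small, and determines both $S$ and $\kappa$.

**Lemma 12.** Every $f\in E$ that is not small is a lift.

*Proof.* By Lemma 11, $\Gamma(f)$ is the plane and (2) holds with some $S\ne\emptyset$. Since $f$ preserves $\Theta$, there are functions $f_\alpha$ with
$$f(\bar b)(\alpha)=f_\alpha(b_1(\alpha),\dots,b_n(\alpha)).$$

Let $\alpha$ be special, joined to $\alpha'$ by an identity link on the line $\ell$. Let $a\in(A_\alpha\cup\{\bot\})^n$ have no $\bot$ on $S$. For $j\in S$, choose $b_j$ with domain $\ell$ and $b_j(\alpha)=b_j(\alpha')=a_j$. For $j\notin S$, choose $b_j$ with domain inside $\{\alpha\}$ and $b_j(\alpha)=a_j$.

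Then $f(\bar b)$ has domain $\ell$. So $f_\alpha(a)=f_{\alpha'}(a')$, where $a'$ equals $a$ on $S$ and $\bot$ elsewhere. Thus $f_\alpha(a)$ depends only on $a|_S$, and it defines an operation $\kappa_\alpha:A_\alpha^S\to A_\alpha$.

Evaluating $f$ at elements whose domain is the line of a link shows that the $\kappa_\alpha$ commute with that link. So all $\kappa_{c_i}$ equal a single operation $\kappa$, and $\kappa_o=\kappa_{o'}$ is its coordinatewise action on $\rho$. In particular $\kappa$ preserves $\rho$, and $f=\kappa^S$. ∎

Write $b\triangleright b'$ for the restriction of $b$ to $\operatorname{dom}b\cap\operatorname{dom}b'$. This is the lift of the binary first projection, with $S=\{1,2\}$.

**Lemma 13.** Every small $f\in E$ is generated by $\triangleright$ and the small members of $E$ of arity at most $|B|^2$.

*Proof.* First note that for any map $\pi:Y\to Z$ there are majority operations on $Y$ and $Z$ that commute with $\pi$. On three distinct arguments, let the operation on $Z$ return the first. Let the operation on $Y$ return the first argument that has the required image.

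Let $f$ be $n$-ary. We define a class of *admissible* functions $B^n\to B$ and a small ternary operation $m\in E$.

- Suppose $\Gamma(f)\subseteq\{\alpha\}$. Call a function admissible if all its values have domain inside $\{\alpha\}$. Let $m$ have such values, and let it act at $\alpha$ by a majority operation on $A_\alpha\cup\{\bot\}$ that respects the partition into $A_\alpha$ and $\{\bot\}$.
- Suppose $\Gamma(f)$ is a line $\ell$. Call $f'$ admissible if $\operatorname{dom}f'(\bar b)=\operatorname{dom}f(\bar b)$ for all $\bar b$. Let $m(b_1,b_2,b_3)$ have domain $\ell\cap\bigcap_i\operatorname{dom}b_i$. Let it act pointwise by majority operations that commute with the link on $\ell$, if there is one.

In both cases, applying $m$ to three admissible functions gives an admissible function. Wherever two of the three agree, it takes their common value.

We show by induction on $|Y|$ that for every $Y\subseteq B^n$, some generated admissible function agrees with $f$ on $Y$.

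Let $Y\subseteq\{\bar b,\bar b'\}$. Partition $[n]$ according to the value of $(b_j,b'_j)$, and choose a representative of each class. In the line case, choose it in the set $S$ of (2) whenever the class meets $S$. Replace each variable of $f$ by its representative. The result agrees with $f$ on $Y$ and comes from a small operation of arity at most $|B|^2$. In the first case it is admissible. In the line case, apply $\triangleright\,x_j$ to it for every $j\in S$. This makes it admissible and, by (2), does not change its values on $Y$.

If $|Y|\ge3$, omit each of three distinct points of $Y$ in turn, and apply $m$ to the three functions given by induction. Taking $Y=B^n$ completes the proof. ∎

### Proof of Theorem 10

Let $\mathbf B$ have universe $B$ and the following basic operations:

- all small members of $E$ of arity at most $|B|^2$, which include all constants;
- the operation $\triangleright$;
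- the lifts of the members of $F$, with $S$ the set of all variables.

This is a finite, computable list.

For a clone $L\subseteq K$, let $E_L$ consist of the small members of $E$ and all lifts of members of $L$. We claim that $E_L$ is a clone. Projections are lifts. A composition is small if its outer operation is small. It is also small if its outer operation is $\kappa^S$ and an inner operation indexed by $S$ is small. Every other composition is the lift of a composition in $L$.

The polynomial clone of $\mathbf B$ is $E_{\mathrm{Clo}(F)}$. Indeed, the basic operations lie in this clone, and by Lemma 13 they generate all small operations. To obtain $\kappa^S$ for $\kappa\in\mathrm{Clo}(F)$, lift a term for $\kappa$ in the variables indexed by $S$, and then apply $\triangleright\,x_j$ for every $j\in S$.

Next we show that $\mathrm{CP}(\mathbf B)=E$. The members of $\Theta$ are congruences of $\mathbf B$, so $\mathrm{CP}(\mathbf B)\subseteq E$. Conversely, fixing all but one argument of an operation in $E$ gives a unary member of $E$. By Lemma 12 and the assumption on $F$, this is a basic operation of $\mathbf B$. Changing the arguments one at a time now shows that every member of $E$ preserves every congruence.

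By Lemma 12, $E=E_K$. Since $E_L$ determines $L$, statement (1) follows.

For (2), suppose $K$ has a finite generating set. The description of generators above, applied to that set, shows that $E_K$ is finitely generated. Conversely, a finite generating set of $E_K$ lies in $E_L$ for some finitely generated $L\subseteq K$. Then $E_L=E_K$, so $L=K$. ∎

## 6. Proofs of the main theorems

**Upper bounds.** For each clone in Theorems A and B, the $n$-ary part is computable from the input and $n$. Equality of two such clones says that their $n$-ary parts agree for all $n$. So problems A1 and B1 are $\Pi^0_1$. Finite generation and finite relatedness say that there exists a finite set of operations or relations giving such an equality. So the other three problems are $\Sigma^0_2$.

**Lower bounds.** Given $e$, take $\varphi$ from Lemma 3 and form the clones $C\subseteq K$ of Section 4. Let $F$ be the set of members of $C$ of arity at most $r$. By Lemma 7, $\mathrm{Clo}(F)=C$. By Lemma 1 and Proposition 8, we can compute a finite set $\mathcal R$ of $d$-ary relations with $\mathrm{Pol}(\mathcal R)=K$. Proposition 9 gives
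$$\mathrm{Clo}(F)=\mathrm{Pol}(\mathcal R)\iff W_e=\emptyset$$
and
$$\mathrm{Pol}(\mathcal R)\text{ is finitely generated}\iff W_e\text{ is finite}\iff\mathrm{Clo}(F)\text{ is finitely related}.$$
This proves statements B1–B3.

Let $\rho$ be the product of the nonempty members of $\mathcal R$, so that $K=\mathrm{Pol}(\rho)$. Since $1$ is not a gap, every unary member of $K$ lies in $C$, and hence in $F$. Theorem 10 now yields an algebra $\mathbf B$ that is affine complete exactly when $W_e=\emptyset$. Its clone $\mathrm{CP}(\mathbf B)$ is finitely generated exactly when $W_e$ is finite. This proves Theorem A.

**Idempotent clones.** Add a new element $*$ to $A$. For an $n$-ary operation $f$ on $A\cup\{*\}$ and $Z\subseteq[n]$, let $f_Z$ be its restriction to the tuples that have $*$ exactly at the positions in $Z$. For a clone $L$ on $A$, let $L^*$ consist of all $f$ such that:

- $f_\emptyset$ is a projection;
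- $f_{[n]}=*$;
- every other $f_Z$ is constantly $*$ or is a member of $L$ in the variables outside $Z$.

This is an idempotent clone. For an operation $\kappa$ on $A$, put
$$\kappa^*(\bar x,y)=\begin{cases}\kappa(\bar x)&\text{if $y=*$ and no $x_i$ is $*$},\\ x_1&\text{otherwise.}\end{cases}$$
Then $\kappa^*\in L^*$ if and only if $\kappa\in L$. So $L^*$ determines $L$.

For $d\ge3$, the clone $L^*$ is $d$-local if and only if $L$ is. For the "if" direction, treat each $f_Z$ separately, using Lemma 2 when $Z=\emptyset$. For the converse, note that $\kappa^*$ is $d$-interpolated by $L^*$ whenever $\kappa$ is $d$-interpolated by $L$.

If $L=\mathrm{Clo}(G)$, then $L^*$ is generated by the operations $\kappa^*$ for $\kappa\in G$, together with the operation "if $y=*$ then $x$ else $x'$". Indeed, each $f_Z$ is the restriction of a term in these operations: when $Z\neq\emptyset$, a variable from $Z$ supplies the value $*$. A decision tree combines these terms into $f$.

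Conversely, a finite generating set of $L^*$ lies in $L_0^*$ for some finitely generated $L_0\subseteq L$, and then $L=L_0$.

So Proposition 9 holds for $C^*$ and $K^*$ as well. Generators for $C^*$ and defining relations for $K^*$ are computable from $e$. This completes the proof of Theorem B. ∎

**Remark.** The reductions use universes of unbounded size and do not produce groups. They do not settle the decidability of affine completeness for finite groups [1], or the problems of Theorem B on a fixed domain.
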